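\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\CC)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\TT}{\mathbb{T}^K_\lambda}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[On the asymptotic expansion for torus knots]{On the Dubois--Kashaev expansion for torus knots: a proof by finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubois and Kashaev expressed the asymptotic expansion of the quantum hyperbolic invariant of a torus knot in terms of Reidemeister torsions and Chern--Simons invariants. We derive their formula to all orders, with a sign corrected, from a Gauss sum and Cauchy's inequality, using neither an integral representation nor modular forms.
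\end{abstract}

\maketitle

\section{Introduction}

Let $J'_N(K;h)$ be the $N$-th colored Jones polynomial of a framed knot $K$, divided by that of the unknot. It is a Laurent polynomial in $e^{h/4}$, and its value
\[
\langle K\rangle_N=J'_N(K;2\pi i/N)
\]
is Kashaev's quantum hyperbolic invariant. The volume conjecture \cite{Kas,MM} concerns the growth of this number with $N$. For torus knots, Kashaev and Tirkkonen \cite{KT} found its complete asymptotic expansion, and Dubois and Kashaev \cite{DK} rewrote that expansion as a sum over the components of the character variety. Our purpose is to give a short and elementary proof of the latter theorem, without assuming the former.

Throughout, $K$ is the torus knot of type $(p,q)$, with $p,q>1$ coprime, and $M_K$ is its exterior. As in \cite{KT}, whose normalization is used in \cite{DK}, the framing is the one given by the torus. With $\Delta_K$ the symmetric Alexander polynomial, $\Delta_K(1)=1$, put
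\[
\tau_K(z)=\frac{2\sinh z}{\Delta_K(e^{2z})},\qquad
a_n(K)=\frac{d^{2n}}{dz^{2n}}\bigl(z\tau_K(z)\bigr)\Big|_{z=0}.
\]
These two definitions make sense for every knot.

The non--abelian $\SL$-characters of $M_K$ form $N_{p,q}=(p-1)(q-1)/2$ disjoint lines. The $\ell$-th line contains two abelian characters, its \emph{bifurcation points}, at which the meridian has trace $2\cos(\pi k^\pm_\ell/pq)$ for integers $0<k_\ell^-<k_\ell^+<pq$ (Proposition~\ref{P:char}). In the euclidean plane, draw the two lines of slope $-pq$ through the points $(k^\pm_\ell/2pq,0)$. Together with the axes they bound a trapezoid, and the upper one bounds a triangle with the lines $y=0$ and $x=1/2$. The double areas of these two figures are
\[
A^\diamond_\ell=\frac{(k^+_\ell)^2-(k^-_\ell)^2}{4pq},\qquad
A^\triangleright_\ell=\frac{(pq-k^+_\ell)^2}{4pq}.
\]
Let $\chi_\ell$ be any irreducible character on the $\ell$-th line, and let $\TT$ be the adjoint Reidemeister torsion relative to the longitude (Subsection~\ref{S:deftor}). Writing $[x]$ for the integer part, set
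\begin{equation}\label{E:Z}
Z_N(K)=\sum_{\ell=1}^{N_{p,q}}\varepsilon_\ell\sqrt{\bigl|\TT(\chi_\ell)\bigr|}\,A^\diamond_\ell\,e^{-2\pi iNA^\triangleright_\ell},
\qquad
\varepsilon_\ell=(-1)^{pqN+k^+_\ell+[k^+_\ell/p]+[k^+_\ell/q]}.
\end{equation}

\begin{MainTheorem}
For every integer $m\geq1$, as $N\to\infty$,
\begin{multline}\label{E:main}
2i^{pqN}e^{\frac{i\pi}{2N}\left(\frac pq+\frac qp\right)}\langle K\rangle_N
=\sqrt{2pq}\,e^{i\pi/4}N^{3/2}Z_N(K)\\
+(-1)^{pqN}\sum_{n=1}^{m}\frac{a_n(K)}{2^nn!}\left(\frac{i\pi}{pqN}\right)^{n-1}+O(N^{-m}).
\end{multline}
Moreover, each $a_n$ is a knot invariant of finite type.
\end{MainTheorem}

\begin{remark}\label{R:sign}
In the arXiv text of \cite{DK}, the sign $\varepsilon_\ell$ lacks the factor $(-1)^{pqN+k_\ell^+}$. This factor is needed. For the trefoil, $Z_N(K)$ has one term, of modulus $1/\sqrt3$, and the factor is $-1$ for all $N$, so the two versions cannot both hold. The version above is the one which agrees with \cite{KT}. The factor is lost in the last substitution of \cite[\S6]{DK}, where $(-1)^{(N-1)k}e^{-i\pi Nk^2/2pq}$, for $k=k^+_\ell$, should become $(-1)^ki^{pqN}e^{-2\pi iNA^\triangleright_\ell}$.
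\end{remark}

\begin{remark}
In \cite[\S4]{DK} the area $A^\triangleright_\ell$ is interpreted, modulo $\ZZ$, as a Chern--Simons invariant, by means of a formula of Kirk and Klassen \cite{KK}. Only the area itself occurs in the theorem, so gauge theory plays no part below.
\end{remark}

The earlier proofs of the expansion that we know follow two routes. Kashaev and Tirkkonen write the invariant as a Gaussian integral along a rotated line, differentiate under the integral sign, move the line across the poles to the saddle point, and apply Laplace's method. This is the argument on which \cite{DK} and \cite{HM} rest. Hikami and Kirillov \cite{HK}, following Zagier \cite{Za}, identify the invariant with a boundary value of an Eichler integral and use the modular transformation of theta functions. General partial theta series are treated in that spirit in \cite{GO}, and by Borel summation in \cite{HLSS}.

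We stay with finite sums instead. Up to an explicit factor, $\langle K\rangle_N$ is $U''(0)$ for a Laurent polynomial $U$ in $e^z$. A Gauss sum shows that, at the zeros of $\sinh(pqNz)$, the function $U$ agrees with a sum $V$ having one term for each bifurcation point. Hence
\[
U(z)=V(z)+W(z)\sinh(pqNz)
\]
with $W$ entire. The Main Theorem is the second derivative of this identity at $z=0$: the function $V$ gives $Z_N(K)$ exactly, and $W$ gives the series. The only estimate comes from Taylor's formula for $e^{it}$ and Cauchy's inequality on one fixed circle. We also compute the torsion directly from its definition, so that the results of Dubois \cite{Du} and Yamaguchi \cite{Ya} used in \cite{DK} are not needed. Apart from textbook facts, we quote only Morton's formula and the value of the Gauss sum (Subsection~\ref{S:review}).

Several ingredients are borrowed. The product $\tau_K(z)\sinh(pqNz)$ and the differentiation in $h$ come from \cite{KT}, and the grouping of terms in pairs from \cite{DK}. Letting a Gauss sum act on monomials is the Laplace transform method of \cite{BBL}. The series \eqref{E:series} is used, at a fixed root of unity, in \cite{CG}. The quotient $W$ has the shape of Mordell's evaluation of his integral at rational parameters \cite{Mordell}. The auxiliary factor in the proof of Lemma~\ref{L:W} is a classical device, familiar from \cite{Ne}. What we have not found elsewhere is the idea of estimating this quotient directly, without an integral formula for it.

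\subsection*{Organization}
Section~\ref{S:char} describes the characters and Section~\ref{S:tor} computes the torsion. Both results are known, and we prove them to keep the paper self--contained. Section~\ref{S:quantum} contains the new argument, and Section~\ref{S:proof} deduces the Main Theorem.

\section{Review on the character variety of torus knot groups}\label{S:char}

The group of $K$ is $\langle a,b\mid a^p=b^q\rangle$. If $\mu$ and $\lambda$ are the meridian and the longitude, then the central element $f=a^p$ equals $\lambda\mu^{pq}$, and $a$, $b$ are homologous to $\mu^q$, $\mu^p$. A character is determined by its values on $a$, $b$ and $ab$. We call it abelian, resp.\ non--abelian, if it comes from a representation with abelian, resp.\ non--abelian, image; it may be both. For $k\in\ZZ$ put
\begin{equation}\label{E:t}
t_k=(-1)^k\frac4{pq}\sin\frac{\pi k}p\sin\frac{\pi k}q,\qquad A_k=\frac{(pq-k)^2}{4pq}.
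\end{equation}

\begin{prop}[cf.\ \cite{Kl,DK}]\label{P:char}
The non--abelian characters form the $N_{p,q}$ disjoint lines
\[
\chi(a)=2\cos\frac{\pi\alpha}p,\quad \chi(b)=2\cos\frac{\pi\beta}q
\qquad(0<\alpha<p,\ \ 0<\beta<q,\ \ \alpha\equiv\beta \bmod 2).
\]
Each line contains exactly two abelian characters. The corresponding pairs $\{k^-,k^+\}$ partition the set of integers $0<k<pq$ with $t_k\ne0$, and
\begin{equation}\label{E:pair}
t_{k^-}=-t_{k^+},\qquad A_{k^-}-A_{k^+}\in\ZZ,\qquad
|t_{k^+}|=\frac4{pq}\sin\frac{\pi\alpha}p\sin\frac{\pi\beta}q .
\end{equation}
\end{prop}

\begin{proof}
A non--scalar $2\times2$ matrix has an abelian centralizer. So a non--abelian representation $\rho$ satisfies $\rho(a)^p=\rho(b)^q=\pm1$ and $\rho(a),\rho(b)\neq\pm1$, which gives the stated traces. Conversely,
\[
a\mapsto\begin{pmatrix}e^{i\pi\alpha/p}&1\\0&e^{-i\pi\alpha/p}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}e^{i\pi\beta/q}&0\\s&e^{-i\pi\beta/q}\end{pmatrix}
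\]
is a non--abelian representation for every $s\in\CC$, and $\chi(ab)-s$ is constant.

An abelian character is that of $\mu\mapsto\mathrm{diag}(e^{i\pi k/pq},e^{-i\pi k/pq})$ for some $k\in\CC$, unique up to sign modulo $2pq$. It lies on the line $(\alpha,\beta)$ if and only if
\[
k\equiv\pm\alpha \pmod{2p},\qquad k\equiv\pm\beta\pmod{2q}.
\]
By the Chinese remainder theorem, the four choices of signs give four distinct classes modulo $2pq$. We write them as $\pm k^-,\pm k^+$ with $0<k^-<k^+<pq$. The integers which occur are those divisible by neither $p$ nor $q$, and each of them determines $(\alpha,\beta)$. Since $k^+\not\equiv\pm k^-\pmod{2pq}$, one of the numbers $k^+\pm k^-$ is divisible by $2p$ and the other by $2q$. Thus $k^+-k^-$ is even, $4pq$ divides $(k^+)^2-(k^-)^2$, and passing from $k^+$ to $k^-$ negates one sine in \eqref{E:t} and preserves the other. This gives \eqref{E:pair}.
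\end{proof}

\section{Review on the twisted Reidemeister torsion}\label{S:tor}

\subsection{Definition}\label{S:deftor}
We use the conventions of \cite{Du,DK}, but need the torsion only up to sign. Let $\rho$ be irreducible, and take cohomology with coefficients in $\g=\mathfrak{sl}_2(\CC)$, twisted by $\mathrm{Ad}\circ\rho$. Orthogonality and cup products refer to the Killing form. We have $\rho(f)=\pm1$, and $\rho(\mu)\ne\pm1$ because $\mu$ normally generates the group. So $H^0(\partial M_K)$ is spanned by one vector $P$. We shall see that $H^0(M_K)=0$, and that $H^1(M_K)$ and $H^2(M_K)$ are lines with generators $h^1$, $h^2$ normalized by
\[
(P\cup h^1)[\lambda]=1,\qquad (P\cup h^2)[\partial M_K]=1.
\]
Let $C^*$ be the twisted cochain complex of a $2$-complex onto which $M_K$ collapses, based by the cells and an orthonormal basis of $\g$. Choose families $\mathbf b^j\subset C^j$ which $d$ maps to bases of $dC^j$, and let $D_j$ be the determinant of the basis $(d\mathbf b^{j-1},h^j,\mathbf b^j)$ of $C^j$. Then
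\[
\TT(\rho)=\pm\frac{D_1}{D_0D_2}.
\]

\subsection{Computation for torus knots}
The following value is due to Dubois \cite{Du}. We obtain it from the circle action, in the spirit of \cite{Fr,CJ}.

\begin{prop}\label{P:tor}
We have $|\TT(\chi_\ell)|=(t_{k^+_\ell})^2$.
\end{prop}

\begin{proof}
The knot is a regular orbit of the circle action $(z_1,z_2)\mapsto(\zeta^pz_1,\zeta^qz_2)$ on $S^3$. The exceptional orbits are $a$ and $b$, and the regular orbits in $M_K$ represent $f$. The orbit space of $M_K$ is a disk, so $M_K$ collapses onto the complex $Y$ swept out by an arc $\sigma$ from $a$ to $b$. This complex has two vertices, the three edges $a,b,\sigma$, and one $2$-cell attached along $a^p\sigma b^{-q}\sigma^{-1}$. Since $f$ acts trivially on $\g$, its cochain complex $\g^2\to\g^3\to\g$ is given by
\[
d(x,y)=(ax-x,\;by-y,\;y-x),\qquad
d(x,y,w)=\sum_{j=0}^{p-1}a^jx-\sum_{j=0}^{q-1}b^jy .
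\]
Here $a$ and $b$ act as rotations through $2\pi\alpha/p$ and $2\pi\beta/q$ about unit vectors $v_a$ and $v_b$, which are independent since $\rho$ is non--abelian. The two sums are $p$ and $q$ times the orthogonal projections onto these axes. Fix $w$ with $\det(v_a,v_b,w)=1$.

We first use the cocycles $u=(0,0,w)\in C^1$ and $w\in C^2$ in place of $h^1$ and $h^2$. Let $\mathbf b^0$ consist of orthonormal bases of the two copies of $\g$, containing $v_a$ and $v_b$ respectively, and let $\mathbf b^1=\{(v_a,0,0),(0,v_b,0)\}$. Then $D_0=\pm1$ and $D_2=\pm pq$. The vectors $d(v_a,0)$, $d(0,v_b)$, $u$ form a basis of determinant $\pm1$ of the third summand of $C^1$. Working modulo this summand, we get
\[
\pm D_1=\det(a-1\mid v_a^\perp)\,\det(b-1\mid v_b^\perp)=16\sin^2\frac{\pi\alpha}p\sin^2\frac{\pi\beta}q .
\]
As these determinants are not zero, $H^0=0$, and $u$, $w$ are bases of $H^1$, $H^2$.

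It remains to normalize. Put $\kappa=(P\cup w)[\partial M_K]$. By duality $H^3(M_K,\partial M_K)=0$, so $w$ generates $H^2(\partial M_K)$, and $\kappa\ne0$ by duality on $\partial M_K$. The boundary torus is swept out by $\mu$. Deform $\mu$ to an edge loop in $Y$, carrying the torus and $P$ along. Each passage of the loop through $\sigma$ sweeps out the $2$-cell once, whereas passages through $a$ and $b$ sweep out no $2$-cell. Hence $\kappa$ and $(P\cup u)[\mu]$ are, up to a global sign, the same signed sum, over the passages through $\sigma$, of the pairings of $w$ with the transported vector $P$. On the other hand $(P\cup u)[f]=0$, because $u$ vanishes on $a$. Since $\lambda=f\mu^{-pq}$, we find $(P\cup u)[\lambda]=\pm pq\kappa$. Therefore $h^1=\pm u/(pq\kappa)$ and $h^2=w/\kappa$. The number $\kappa$ cancels from the torsion, leaving
\[
|\TT(\rho)|=\frac{16}{p^2q^2}\sin^2\frac{\pi\alpha}p\sin^2\frac{\pi\beta}q .
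\]
We conclude by \eqref{E:pair}.
\end{proof}

\section{The quantum hyperbolic invariant and finite sums}\label{S:quantum}

From now on we write
\[
L=pqN,\qquad G(n)=e^{i\pi n^2/2L},\qquad
\tau(z)=\tau_K(z)=\frac{2\sinh(pz)\sinh(qz)}{\sinh(pqz)},
\]
the last equality being the classical formula for the Alexander polynomial of a torus knot. The sequence $G$ has period $2L$. The function $\tau$ is odd and holomorphic for $|z|<\pi/pq$. At $i\pi k/pq$ it has at most a simple pole, with residue $-t_k/2$.

\subsection{Review on the formulas of Morton and Gauss}\label{S:review}
Morton's formula \cite{Mo} (see also \cite{RJ}), which we take in the form \cite[(1)]{KT} with the square completed, reads
\begin{equation}\label{E:Morton}
2\sinh\Bigl(\frac{Nh}2\Bigr)\,e^{\frac h4\left(\frac pq+\frac qp\right)}J'_N(K;h)
=\sum_{\epsilon=\pm1}\ \sum_{r=-(N-1)/2}^{(N-1)/2}\epsilon\,e^{h(2pqr+p+\epsilon q)^2/4pq}.
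\end{equation}
Gauss's evaluation $\sum_{j \bmod 4L}e^{2\pi ij^2/4L}=(1+i)\sqrt{4L}$, see \cite[Chapter~1]{BEW}, is equivalent to
\begin{equation}\label{E:Gauss}
\sum_{j \bmod 2L}G(j)^{-1}=e^{-i\pi/4}\sqrt{2L}.
\end{equation}

\subsection{An interpolation formula}
Since $\sinh(Lz)/\sinh(pqz)=\sum_re^{2pqrz}$, with $r$ as in \eqref{E:Morton}, the function
\[
E(z)=\tau(z)\sinh(Lz)=\sum_{\epsilon,r}\epsilon\cosh\bigl((2pqr+p+\epsilon q)z\bigr)
\]
is a Laurent polynomial $\sum_nE_ne^{nz}$ with $E_{-n}=E_n$. Define
\[
U(z)=\sum_nE_n\,G(n)\,e^{nz}.
\]
The right hand side of \eqref{E:Morton} is $\sum_nE_ne^{hn^2/4pq}$. Differentiating \eqref{E:Morton} at $h=2\pi i/N$, where $2\sinh(Nh/2)$ vanishes with derivative $-N$, we obtain
\begin{equation}\label{E:U}
U''(0)=-4L\,e^{\frac{i\pi}{2N}\left(\frac pq+\frac qp\right)}\langle K\rangle_N .
\end{equation}

\begin{lemma}\label{L:V}
At every zero of $\sinh(Lz)$, the function $U$ takes the same value as
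\begin{equation}\label{E:V}
V(z)=-i^Le^{i\pi/4}\sqrt{L/2}\;e^{iLz^2/2\pi}\sum_{k=1}^{pq-1}t_k\,e^{-2\pi iNA_k}\cosh(Nkz).
\end{equation}
\end{lemma}

\begin{proof}
The zeros are $z_s=i\pi s/L$, $s\in\ZZ$. Replacing $j$ by $j-s-n$ in \eqref{E:Gauss} gives
\[
G(n)e^{nz_s}=\frac{e^{i\pi/4}}{\sqrt{2L}}\sum_{-L<j\le L}\frac{e^{nz_j}}{G(j-s)},
\qquad\text{hence}\qquad
U(z_s)=\frac{e^{i\pi/4}}{\sqrt{2L}}\sum_{-L<j\le L}\frac{E(z_j)}{G(j-s)}.
\]
Now $E(z_j)=0$ unless $z_j$ is a pole of $\tau$. So only the indices $j=kN$ with $0<|k|<pq$ contribute, and for these
\[
E(z_{kN})=-\frac L2(-1)^{kN}t_k,\qquad
\frac1{G(kN-s)}=e^{iLz_s^2/2\pi}\,e^{Nkz_s}\,e^{-i\pi Nk^2/2pq}.
\]
Combine the terms $k$ and $-k$, and use $(-1)^{kN}e^{-i\pi Nk^2/2pq}=i^Le^{-2\pi iNA_k}$.
\end{proof}

\subsection{Estimate of the quotient}
The zeros of $\sinh(Lz)$ are simple, and $U$ and $V$ are even. By Lemma~\ref{L:V},
\[
W(z)=\frac{U(z)-V(z)}{\sinh(Lz)}
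\]
is therefore an odd entire function.

\begin{lemma}\label{L:W}
For fixed $m\ge1$ we have $W'(0)=-i^LT'(0)+O(N^{-m})$, where
\[
T(z)=\sum_{j=0}^{m-1}\frac1{j!}\Bigl(\frac{i\pi}{2L}\Bigr)^j\tau^{(2j)}(z).
\]
\end{lemma}

\begin{proof}
Put $\delta=\pi/(2pq)$, and let $z=x+iy$ satisfy $|z|=\delta$ and $x>0$. Implied constants will depend only on $p$, $q$ and $m$. We have
\[
\tau(z)=(e^{pz}-e^{-pz})(e^{qz}-e^{-qz})\sum_{j\ge0}e^{-(2j+1)pqz}=\sum_{n\ge1}c_ne^{-nz},
\]
where $c_n\in\{0,\pm1\}$ has period $2pq$, because $p+q<pq$. Only odd $n$ occur, because $pq+p+q$ is odd. By periodicity, $E(z)=\frac12\sum_{n=1}^{2L}c_ne^{(L-n)z}$. For odd $n$ we have $G(L-n)=-i^LG(n)$, so $U(z)=-\frac12 i^L\sum_{n=1}^{2L}c_nG(n)e^{(L-n)z}$. By periodicity again,
\begin{equation}\label{E:series}
\frac{U(z)}{\sinh(Lz)}=-i^L\sum_{n\ge1}c_n\,e^{i\pi n^2/2L}\,e^{-nz}.
\end{equation}
If we replace $e^{i\pi n^2/2L}$ by the first $m$ terms of the exponential series, the sum becomes $T(z)$. Since $|e^{it}-\sum_{j<m}(it)^j/j!|\le|t|^m$ for real $t$, it follows that
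\[
\left|\frac{U(z)}{\sinh(Lz)}+i^LT(z)\right|\ll N^{-m}\sum_{n\ge1}n^{2m}e^{-nx}\ll N^{-m}x^{-2m-1}.
\]
In \eqref{E:V} we have $|e^{iLz^2/2\pi}|=e^{-Lxy/\pi}\le e^{Nx/2}$ and $|\cosh(Nkz)|\le e^{(L-N)x}$. Moreover $2|\sinh(Lz)|\ge e^{Lx}-e^{-Lx}\ge e^{Lx}(1-e^{-Nx/2})$. Hence
\[
\left|\frac{V(z)}{\sinh(Lz)}\right|\ll\frac{\sqrt N}{e^{Nx/2}-1}\ll\frac{\sqrt N}{(Nx)^{2m+1}}\le N^{-m}x^{-2m-1}.
\]

The function $R=W+i^LT$ is odd, so these two bounds give $|R(z)|\ll N^{-m}|x|^{-2m-1}$ on both open halves of the circle $|z|=\delta$. On this circle $|z^2+\delta^2|=|z|\,|z+\bar z|=2\delta|x|$. Thus the function
\[
(z^2+\delta^2)^{2m+1}R(z),
\]
which is holomorphic for $|z|<2\delta$, is $O(N^{-m})$ on the whole circle. By Cauchy's inequality, its derivative at the origin, $\delta^{4m+2}R'(0)$, is $O(N^{-m})$ as well.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\begin{proof}[Proof of the Main Theorem]
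Differentiating $U=V+W\sinh(Lz)$ twice at the origin gives
\begin{equation}\label{E:exact}
U''(0)=V''(0)+2L\,W'(0).
\end{equation}
The left hand side is given by \eqref{E:U}. By Proposition~\ref{P:char}, the sum in \eqref{E:V} equals
\[
\sum_{\ell=1}^{N_{p,q}}t_{k^+_\ell}\,e^{-2\pi iNA^\triangleright_\ell}\bigl(\cosh(Nk^+_\ell z)-\cosh(Nk^-_\ell z)\bigr),
\]
and the difference in parentheses is $2LNA^\diamond_\ell z^2+O(z^4)$. The sign of $t_k$ is $(-1)^{k+[k/p]+[k/q]}$, so Proposition~\ref{P:tor} gives $t_{k^+_\ell}=(-1)^L\varepsilon_\ell\sqrt{|\TT(\chi_\ell)|}$. Therefore
\[
V''(0)=-2L\,i^{-L}\sqrt{2pq}\,e^{i\pi/4}N^{3/2}Z_N(K).
\]
Since $a_n(K)=2n\,\tau^{(2n-1)}(0)$, Lemma~\ref{L:W} reads
\[
W'(0)=-i^L\sum_{n=1}^m\frac{a_n(K)}{2^nn!}\Bigl(\frac{i\pi}{L}\Bigr)^{n-1}+O(N^{-m}).
\]
Multiplying \eqref{E:exact} by $-i^L/2L$ now yields \eqref{E:main}.

Finally, let $K$ range over all knots. By the Conway skein relation, the extension of $\Delta_K(e^{2z})$ to a knot with $d+1$ double points is divisible by $(2\sinh z)^{d+1}$. So the coefficient of $z^d$ in $\Delta_K(e^{2z})$ is a finite type invariant of order at most $d$. The constant term is $1$, and orders are subadditive under products \cite{BN}, so the same holds for $1/\Delta_K(e^{2z})$. Multiplying by $2z\sinh z$, we see that $a_n$ has order at most $2n-2$.
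\end{proof}

\begin{remark}
Lemma~\ref{L:V} also holds for $N=1$, which allows a check by hand of the sign discussed in Remark~\ref{R:sign}. For the trefoil we then have $E(z)=\cosh5z-\cosh z$, $t_5=-t_1=1/\sqrt3$, and
\[
U(z)=e^{i\pi/12}E(z),\qquad V(z)=e^{i\pi/6}e^{3iz^2/\pi}E(z).
\]
These agree at $z=i\pi s/6$, since $E$ vanishes there unless $s$ is prime to $6$, in which case $s^2\equiv1\pmod{24}$.
\end{remark}

\end{document}
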